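\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{On the nonexistence of $k$-reptile simplices in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A simplex is a \emph{$k$-reptile} if it can be cut into $k$ congruent pieces, each similar to the whole. Matou\v{s}ek and Safernov\'a conjectured that in dimension $d\ge3$ this forces $k=m^d$, and proved it for $d=3$. Kyn\v{c}l and Pat\'akov\'a showed that $k$ must be a square for $d=4$. We prove that in every dimension $d\ge 3$ we must have $k=m^e$ for a divisor $e\ge2$ of $d$, and that $e\ge3$ can be taken when $d\ge5$. This contains both earlier theorems and proves the conjecture in every odd prime dimension. We also point out that the conjecture is false for $d=4$: a known reflection subgroup of the affine Weyl group $\widetilde F_4$ yields a $4$-reptile simplex.
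\end{abstract}

\section{Introduction}

A \emph{tiling} of a convex polytope or cone is a decomposition into finitely many convex polytopes or cones of the same dimension, the \emph{tiles}, whose relative interiors are disjoint. A $d$-dimensional simplex $S$ is a \emph{$k$-reptile}, $k\ge2$, if it has a tiling by $k$ mutually congruent simplices similar to $S$. Mirror images are allowed, and the tiles need not meet face-to-face. We ask for which $d$ and $k$ such a simplex exists.

\paragraph{$k$-reptile simplices.}
The planar case was solved by Snover, Waiveris and Williams~\cite{SWW}: the possible values of $k$ are $a^2$, $3a^2$ and $a^2+b^2$. In every dimension, the Hill simplices are $m^d$-reptiles for all $m\ge2$; see~\cite{Deb,MS}. Matou\v{s}ek~\cite{Mat}, motivated by a question on packet marking, ruled out $k=2$ for all $d\ge3$. Matou\v{s}ek and Safernov\'a~\cite{MS} then conjectured that for $d\ge 3$ no values other than $k=m^d$ occur. The following was known.

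\begin{theorem}\label{t:old}
If a $k$-reptile simplex exists in $\R^3$, then $k$ is a cube {\rm\cite{MS}}. If one exists in $\R^4$, then $k$ is a square {\rm\cite{KP}}.
\end{theorem}

The four-dimensional proof is a long case analysis of spherical tilings, partly done by computer. For $d\ge5$ the question is left open in~\cite{KP}, and we know of no value $k\ge3$ that has been excluded there. Our main result applies in all dimensions.

\begin{theorem}\label{t:main}
Let $d\ge3$, and suppose that a $d$-dimensional $k$-reptile simplex exists. Then $k=m^e$, where $m$ is an integer and $e$ is a divisor of $d$ with $e\ge2$. If $d\ge5$, then $e$ can be chosen with $e\ge3$.
\end{theorem}

The cases $d=3,4$ are Theorem~\ref{t:old}, which we do not use. Listing the divisors of $d$, and using the Hill simplices for existence, we get the following.

\begin{corollary}\label{c:main}
\begin{enumerate}
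\item[\rm(a)] If $d$ is an odd prime, then a $d$-dimensional $k$-reptile simplex exists if and only if $k=m^d$ for an integer $m\ge2$.
\item[\rm(b)] If $d=8$ or $d$ is twice a prime, then $d$-dimensional $k$-reptile simplices exist only for $k=m^{d/2}$.
\item[\rm(c)] If $k$ is not a perfect power, then there is no $k$-reptile simplex of any dimension $d\ge3$.
\end{enumerate}
\end{corollary}

\paragraph{Reflection groups.}
Kyn\v{c}l and Pat\'akov\'a~\cite[Problem~2]{KP} asked whether a four-dimensional simplex can be an $m^2$-reptile with $m$ not a square. It can.

\begin{proposition}\label{p:F4}
There is a four-dimensional simplex that is a $4m^4$-reptile for every $m\ge1$.
\end{proposition}

So the conjecture fails for $d=4$, and the exponent in Theorem~\ref{t:main} is best possible for $d=4$ as well as for odd prime $d$. The tiling itself is not new. Felikson and Tumarkin~\cite[Lemmas~10 and~11]{FT} showed that the group $\widetilde F_4$ has reflection subgroups of its own type of index $4m^4$, and Proposition~\ref{p:F4} restates this in terms of fundamental domains. The consequence for reptiles seems to have been overlooked, so we give an explicit verification in Section~\ref{s:F4}.

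We do not obtain the complete list of values of $k$ in composite dimensions, including $d=4$. Section~\ref{s:remarks} describes what remains open.

\paragraph{New ingredients.}
The papers~\cite{MS,KP} view $k^{1/d}$ as an eigenvalue of an integer matrix that records how certain edges are subdivided. We use such matrices for flags of faces of all dimensions, and we exploit their \emph{period} in the sense of Perron and Frobenius. This produces a corner of the simplex where the tile cuts every edge in a rational ratio. The second step is to count solid angles, much as areas of spherical triangles are counted in~\cite{KP}. If the corners that are never subdivided are all congruent, then all dihedral angles are rational multiples of $\pi$, and this forces $k^{2/d}$ to be rational. Finally, we prove the congruence from symmetries of the Coxeter diagram with one node deleted. Symmetries of the whole diagram are a main tool in~\cite{KP}, and those of a diagram with one node deleted appear in~\cite{FT} for tilings by reflections.

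\section{Basic notions and facts about simplices and matrices}

For positive reals we write $a\sim b$ if $a/b\in\Q$. For a set $X$ we abbreviate $X\setminus\{u\}$ to $X-u$, whether or not $u\in X$.

\subsection{Angles and Coxeter diagrams}

Let $S$ be a simplex with vertices $v_i$, $i\in I=\{0,\dots,d\}$. Let $F_i$ be the facet opposite to $v_i$, let $h_i$ be the distance from $v_i$ to the hyperplane of $F_i$, and let $\theta_{ij}$ be the dihedral angle between $F_i$ and $F_j$. We call $h_i$ the \emph{height} of $i$. As in~\cite{KP}, the \emph{Coxeter diagram} $c(S)$ is the complete graph on $I$ with the edge $ij$ labeled by $\theta_{ij}$. The elements of $I$ are called \emph{nodes}, and isomorphisms of diagrams are required to preserve labels.

Let $C_u$ be the tangent cone of $S$ at $v_u$. The diagram $c(S)-u$ determines the Gram matrix of the unit normals of $C_u$. Hence $C_u$ and $C_w$ are congruent if $c(S)-u$ and $c(S)-w$ are isomorphic. In particular, this holds if $u$ and $w$ are \emph{twins}, meaning that $\theta_{ui}=\theta_{wi}$ for all $i\ne u,w$.

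The next fact is a form of Fiedler's theorem and Debrunner's lemma; compare~\cite[Section~2]{KP}.

\begin{fact}\label{f:gram}
All ratios $h_i/h_j$ lie in the field generated by the cosines of the dihedral angles. Every automorphism of $c(S)$ preserves the heights.
\end{fact}

\begin{proof}
Let $n_i$ be the inner unit normal of $F_i$. The vectors $n_i/h_i$ are the gradients of the barycentric coordinates, so they span $\R^d$ and sum to zero. Thus $(1/h_i)_{i\in I}$ spans the kernel of the Gram matrix of the $n_i$, whose entries are $1$ and $-\cos\theta_{ij}$. This gives the first claim. An automorphism multiplies this kernel vector by a positive scalar, which is $1$ because the automorphism has finite order.
\end{proof}

For a nonempty face $F$ of $S$, the \emph{solid angle} $\omega(F)$ is the fraction of the unit ball occupied by the tangent cone of $S$ at a relative interior point of $F$. Thus $\omega(S)=1$ and $\omega(F_i\cap F_j)=\theta_{ij}/2\pi$. We use two elementary properties of a tiling of a convex polytope $P$.
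\begin{enumerate}
\item[(T1)] Each facet of $P$ is tiled by those facets of tiles that it contains.
\item[(T2)] The tangent cone of $P$ at a point $x$ is tiled by the tangent cones at $x$ of the tiles containing $x$.
\end{enumerate}

\subsection{Nonnegative matrices}

We recall the following parts of the Perron--Frobenius theory~\cite[Chapter~1]{Sen}. Let $M$ be an irreducible nonnegative matrix of period $p$. Its index set splits into $p$ cyclically ordered classes so that $M_{ab}>0$ only if $b$ is in the class following that of $a$. The matrix $M^p$ is block diagonal, with one primitive block for each class. An eigenvalue of a primitive matrix that has a positive eigenvector is simple.

\begin{lemma}\label{l:PF}
Let $M$ be an irreducible matrix with nonnegative integer entries, and let $Mx=\tau x$, where $\tau>0$ and $x$ is a positive vector. Suppose that $\tau^N\in\Q$ for some $N\ge1$. Then $x_b\sim\tau x_a$ whenever $M_{ab}>0$.
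\end{lemma}

\begin{proof}
The restriction of $x$ to a class is a positive eigenvector of a primitive block of $M^{pN}$. The eigenvalue $\tau^{pN}$ is rational and simple, so this restriction is a multiple of a rational vector. Hence the coordinates of $x$ within one class have rational ratios. The claim follows from $\tau x_a=\sum_b M_{ab}x_b$, since all $b$ with $M_{ab}>0$ belong to one class.
\end{proof}

\section{A $4$-reptile simplex in $\R^4$}\label{s:F4}

\begin{proof}[Proof of Proposition~\ref{p:F4}]
Consider the simplices
\begin{align*}
A&=\{x\in\R^4: x_1\ge x_2\ge x_3\ge x_4\ge0,\ x_1+x_2+x_3+x_4\le1\},\\
B&=\{x\in\R^4: x_1\ge0,\ x_2\ge x_3\ge x_4\ge0,\ x_1+x_2+x_3+x_4\le1\}.
\end{align*}
Split $B$ according to the four possible positions of $x_1$ in the chain $x_2\ge x_3\ge x_4$. Each piece is the image of $A$ under a permutation of the coordinates. The map
\[
\Lambda(x)=(x_1-x_2,\ 1-x_1-x_2,\ x_3+x_4,\ x_3-x_4)
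\]
is a similarity with ratio $\sqrt2$. Substituting $\Lambda(x)$ into the five inequalities of $B$ gives exactly the five inequalities of $A$. So $B=\Lambda(A)$, and $A$ is a $4$-reptile.

The reflection $x_1\mapsto1-x_1$ takes $A$ to
\[
A'=\{x: x_2\ge x_3\ge x_4\ge0,\ x_1\ge x_2+x_3+x_4,\ x_1+x_2\le1\},
\]
the fundamental alcove of the root system $F_4$. The hyperplanes $\langle r,x\rangle=n$, with $r$ a root and $n\in\Z$, cut $\R^4$ into congruent copies of $A'$~\cite[Chapter~4]{Hum}. The simplex $mA'$ is bounded by such hyperplanes, so it is tiled by $m^4$ copies of $A'$. Subdividing each of the four pieces of $B$ in this way completes the proof.
\end{proof}

\section{The proof of Theorem~\ref{t:main}}

Let $S$ be a $d$-dimensional $k$-reptile simplex, $d\ge3$, and put $\lambda=k^{1/d}$. Fix a tiling, and for every tile fix a similarity $f$ with ratio $1/\lambda$ such that the tile is $f(S)$.

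Let $D$ be the least positive integer with $\lambda^D\in\Q$. Then $\lambda^n\in\Q$ if and only if $D$ divides $n$. In particular $D$ divides $d$. The number $\lambda^D$ is a rational algebraic integer, and so
\[
k=m^e,\qquad\text{where } m=\lambda^D\in\Z \text{ and } e=d/D.
\]
If $e=1$, or if $e=2$ and $d\ge5$, then $D\ge3$. It therefore suffices to show that
\begin{equation}\label{e:bad}
D\ge3\quad\text{and}\quad d\in\{D,2D\}
\end{equation}
is impossible. The assumption~\eqref{e:bad} enters only in Section~\ref{s:two}.

\subsection{Flags}

A \emph{word} of length $c$, $1\le c\le d$, is a sequence $w=(w_1,\dots,w_c)$ of distinct nodes. Let $F_w=F_{w_1}\cap\dots\cap F_{w_c}$, a face of dimension $d-c$, and let $w|r$ be the prefix of $w$ of length $r$. A tile $f(S)$ \emph{follows $w$ with type $w'$}, where $w'$ is a word of length $c$, if
\[
f(F_{w'|r})\subseteq F_{w|r}\qquad\text{for } r=1,\dots,c.
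\]
By dimension, $f(F_{w'|r})$ is then the whole intersection of the tile with $F_{w|r}$, so the type is unique. Let $M_c(w,w')$ be the number of tiles that follow $w$ with type $w'$. Applying (T1) $c$ times, we see that the faces $f(F_{w'})$ of the tiles following $w$ tile $F_w$. For $c<d$ this gives
\begin{equation}\label{e:vol}
\sum_{w'}M_c(w,w')\vol(F_{w'})=\lambda^{d-c}\vol(F_w),
\end{equation}
where $\vol$ is the $(d-c)$-dimensional volume.

Draw an arc $w\to w'$ whenever $M_c(w,w')>0$. Every word has an outgoing arc. A \emph{final class} is a strongly connected component of this directed graph that no arc leaves. Every nonempty set of words that no arc leaves contains a final class.

\begin{lemma}\label{l:final}
Let $w$ be a word of length $c<d$ in a final class. If $f(S)$ follows $w$ with type $w'$, then $\vol(f(F_{w'}))\sim\vol(F_w)$. In particular, if $i$ is a node in a final class and $i\to j$, then $h_j\sim\lambda h_i$.
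\end{lemma}

\begin{proof}
By~\eqref{e:vol}, Lemma~\ref{l:PF} applies to the restriction of $M_c$ to the class, with $\tau=\lambda^{d-c}$. It gives $\vol(F_{w'})\sim\lambda^{d-c}\vol(F_w)$, which is the first claim. For $c=1$, use that $h_i\vol(F_i)$ does not depend on $i$ and that $\lambda^d\in\Q$.
\end{proof}

\subsection{Corner tiles}

Call a node $u$ \emph{undivided} if $v_u$ lies in only one tile $f(S)$. Then $v_u=f(v_{u^+})$ for a node $u^+$, and by (T2) the tangent cone of the tile at this point is $C_u$. So $C_u$ and $C_{u^+}$ are congruent. For each $i\ne u$, the facet $F_i$ contains a facet $f(F_{\pi_u(i)})$ of the tile. This defines an isomorphism
\[
\pi_u\colon c(S)-u\longrightarrow c(S)-u^+,
\]
the \emph{corner map} of $u$, and $i\to\pi_u(i)$ is an arc for every $i\ne u$.

The vertex $f(v_{\pi_u(i)})$ lies on the edge $v_uv_i$; write it as $v_u+\rho_i(v_i-v_u)$. Comparing distances from the hyperplane of $F_i$, we find
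\begin{equation}\label{e:rho}
\rho_i=\frac{h_{\pi_u(i)}}{\lambda h_i}.
\end{equation}
The product of all $\rho_i$ is the ratio of volumes $1/k=\lambda^{-d}$. Hence $\prod_{i\ne u^+}h_i=\prod_{i\ne u}h_i$, that is,
\begin{equation}\label{e:height}
h_{u^+}=h_u.
\end{equation}

A node $u$ is \emph{periodic} if $u,u^+,(u^+)^+,\dots$ are all undivided and this sequence returns to $u$. The cone $C_u$ of a periodic node is a \emph{periodic cone}.

\begin{lemma}\label{l:graded}
There is a periodic node $z$ such that $h_{\pi_z(i)}\sim\lambda h_i$ for every $i\ne z$.
\end{lemma}

\begin{proof}
We choose final classes $K_1,\dots,K_d$ of words of lengths $1,\dots,d$ one after another, starting with any $K_1$. An arc between two words induces an arc between their prefixes. So no arc leaves the set of words of length $c+1$ that have a prefix in $K_c$, and we choose $K_{c+1}$ inside this set.

For $w\in K_d$ let $u(w)$ be the node missing from $w$, so that $F_w=\{v_{u(w)}\}$. If $w\to w'$, then by (T2) we have $\omega(v_{u(w')})\le\omega(v_{u(w)})$, with equality only if $u(w)$ is undivided and $u(w)^+=u(w')$. Every arc of $K_d$ lies on a directed cycle, so equality always holds. Hence all the nodes $u(w)$, $w\in K_d$, are periodic.

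Fix $w\in K_d$ and put $z=u(w)$. For $1\le c<d$, the face $F_{w|c}$ has vertices $v_z,v_{w_{c+1}},\dots,v_{w_d}$. The tile at $v_z$ follows $w|c$, and it covers the fraction
\[
\rho_{w_{c+1}}\cdots\rho_{w_d}
\]
of this face. Since $w|c\in K_c$, this product is rational by Lemma~\ref{l:final}. For $c=0$ it equals $1/k$. Taking quotients of consecutive products shows that every $\rho_i$ is rational, and~\eqref{e:rho} finishes the proof.
\end{proof}

\begin{corollary}\label{c:rational}
If all dihedral angles of $S$ are rational multiples of $\pi$, then $D\le2$.
\end{corollary}

\begin{proof}
The cosines of these angles generate a real subfield $K$ of a cyclotomic field, and $K$ is a Galois extension of $\Q$. By Lemma~\ref{l:graded} and Fact~\ref{f:gram} we have $\lambda\in K$. Every conjugate of $\lambda$ is thus a real root of $t^d=k$, so it is $\pm\lambda$. Hence $\lambda^2\in\Q$.
\end{proof}

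\subsection{One periodic cone}

\begin{proposition}\label{p:one}
If all periodic cones are congruent, then $D\le2$.
\end{proposition}

\begin{proof}
Let $\omega_0$ be the common solid angle of the periodic cones. We claim that $\omega(F)$ is an integer multiple of $\omega_0$ for every nonempty face $F$, including $S$ itself. There are finitely many faces, and we use induction on the value of $\omega(F)$.

Let $F$ be a vertex $v_u$. The solid angle is constant along the sequence $u,u^+,\dots$. If the sequence reaches a periodic node, then $\omega(F)=\omega_0$. Otherwise it stops at a vertex lying in at least two tiles. By (T2), $\omega(F)$ is then a sum of smaller solid angles of faces, and induction applies.

Now let $\dim F\ge1$. Iterating the tiling gives tilings of $S$ by arbitrarily small similar copies of $S$. By (T1), $F$ is tiled by faces of these copies. So in a fine enough tiling, some tile has a vertex $x$ in the relative interior of $F$. The tangent cone of $S$ at $x$ contains a line, while that of the tile does not. Thus at least two tiles contain $x$, and $\omega(F)$ is again a sum of smaller solid angles of faces. This proves the claim.

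In particular, both $1$ and $\theta_{ij}/2\pi$ are integer multiples of $\omega_0$. So every $\theta_{ij}$ is a rational multiple of $\pi$, and Corollary~\ref{c:rational} applies.
\end{proof}

\subsection{Two periodic cones}\label{s:two}

Assume~\eqref{e:bad}. By Proposition~\ref{p:one}, there are periodic nodes $u,u'$ such that $C_u$ and $C_{u'}$ are not congruent. In particular, $u$ and $u'$ are not twins. We will derive a contradiction.

Fix a final class $\Phi\subseteq I$ of words of length one, a node $i_0\in\Phi$, and let $\Psi=I\setminus\Phi$. By Lemma~\ref{l:final}, the sets
\[
X_x=\{i\in\Phi: h_i\sim\lambda^xh_{i_0}\},\qquad x\in\Z_D=\Z/D\Z,
\]
are nonempty and partition $\Phi$, and every arc from $X_x$ ends in $X_{x+1}$.

\begin{lemma}\label{l:classes}
For every periodic node $t$, the map $\pi_t$ sends $X_x-t$ onto $X_{x+1}-t^+$ for each $x$, and $\Psi-t$ onto $\Psi-t^+$. After a suitable choice of $i_0$, one of the following holds for some $n\ge1$.
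\begin{enumerate}
\item[\rm(i)] All sets $X_x$ have $n$ elements, and all periodic nodes lie in $\Psi$.
\item[\rm(ii)] We have $|X_0|=n+1$ and $|X_x|=n$ for $x\ne0$, and all periodic nodes lie in $X_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\pi_t$ sends $X_x-t$ injectively into $X_{x+1}-t^+$. Hence $|\Phi-t|\le|\Phi-t^+|$, and equality holds because the sequence $t,t^+,\dots$ returns to $t$. This gives the first claim. It also shows that $t$ and $t^+$ lie either both in $\Psi$ or both in $\Phi$. In the former case all $X_x$ have the same size. In the latter case $t$ and $t^+$ lie in the same set $X_x$ by~\eqref{e:height}, and this set has one more element than each of the others. Since the sizes do not depend on $t$, the lemma follows.
\end{proof}

We have $|I|=d+1\in\{D+1,2D+1\}$, and there are at least two periodic nodes. This leaves three cases.
\begin{enumerate}
\item[(A)] Alternative (ii) holds with $n=1$. Then $|\Psi|\in\{0,D\}$.
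\item[(B)] Alternative (i) holds with $n=1$ and $d=2D$. Then $|\Psi|=D+1$.
\item[(C)] Alternative (ii) holds with $n=2$ and $d=2D$. Then $\Psi=\emptyset$.
\end{enumerate}
Throughout, $z$ is the node from Lemma~\ref{l:graded}. For a vector $a$ indexed by $\Z_D$, we write $\sigma a$ for its cyclic shift, $(\sigma a)_x=a_{x-1}$. The hypothesis $D\ge3$ is used in the following form: for each $x\in\Z_D$ there is $y\in\{1,\dots,D-1\}$ with $x+y\ne0$ in $\Z_D$.

\subsubsection{Case (A): $X_0=\{u,u'\}$.}

For $x\ne0$, denote the only node of $X_x$ by $x$. The node $u^+$ lies in $X_0$ and its cone is congruent to $C_u$, so $u^+=u$. Likewise $(u')^+=u'$. Thus $\pi_u$ and $\pi_{u'}$ are automorphisms of $c(S)-u$ and $c(S)-u'$. Given $x\ne0$, choose $y\ne0,-x$. Applying $\pi_u^y$ and $\pi_{u'}^y$, we get
\begin{equation}\label{e:twin}
\theta_{u',x}=\theta_{y,x+y}=\theta_{u,x}.
\end{equation}
Since $u$ and $u'$ are not twins, there is $i\in\Psi$ with $\theta_{iu}\ne\theta_{iu'}$. In particular $|\Psi|=D$.

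By symmetry we may assume $z=u$. By Lemma~\ref{l:graded}, every cycle of $\pi_u$ has length divisible by $D$, so $\Psi$ is a single cycle. For $j\in\Psi$ put
\[
a_j=(\theta_{ju'},\theta_{j1},\dots,\theta_{j,D-1}),\qquad
a'_j=(\theta_{ju},\theta_{j1},\dots,\theta_{j,D-1}).
\]
These two vectors can differ only in position $0$. We have $a_{\pi_u(j)}=\sigma a_j$ and $a'_{\pi_{u'}(j)}=\sigma a'_j$. So the vectors $a_j$ are the $D$ shifts of $a_i$, and every shift of a vector $a'_j$ is of the form $a'_l$.

We claim that if $a'_j\ne a_j$, then $a'_j$ is constant. Indeed, the value $\theta_{ju}$ then occurs more often in $a'_j$ than in any $a_l$. Every shift $a'_l$ of $a'_j$ must therefore have this value in position $0$, which proves the claim.

Hence $a'_i=(\alpha,\dots,\alpha)$ and $a_i=(\beta,\alpha,\dots,\alpha)$ with $\alpha\ne\beta$. For $j\ne i$, the vector $a_j$ has its entry $\beta$ in a nonzero position. So $a'_j$ is not constant, and $a'_j=a_j$ by the claim. Thus some of the vectors $a'_j$ contain $\beta$, but none has $\beta$ in position $0$. This is impossible, as they are closed under shifts.

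\subsubsection{Case (B): the periodic nodes lie in $\Psi$.}

Denote the only node of $X_x$ by $x$, for all $x\in\Z_D$. The \emph{profile} of $i\in\Psi$ is $a_i=(\theta_{ix})_{x\in\Z_D}$. For every periodic node $t$, the map $\pi_t$ acts on $\Phi$ by $x\mapsto x+1$, and so
\begin{equation}\label{e:profile}
a_{\pi_t(i)}=\sigma a_i\qquad\text{for } i\in\Psi-t.
\end{equation}

Extend $\pi_z$ to a permutation of $\Psi$ by $z\mapsto z^+$. By Lemma~\ref{l:graded} and~\eqref{e:height}, the cycle through $z$ has length congruent to $1$ modulo $D$, and any other cycle has length divisible by $D$. Therefore $\Psi=\{z,w_0,\dots,w_{D-1}\}$, where $\pi_z(w_j)=w_{j+1}$ for $j<D-1$, and one of the following holds:
\begin{enumerate}
\item[(B1)] $z^+=z$ and $\pi_z(w_{D-1})=w_0$;
\item[(B2)] $z^+=w_0$ and $\pi_z(w_{D-1})=z$.
\end{enumerate}
The heights $h_{w_j}\sim\lambda^jh_{w_0}$ are pairwise distinct.

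We may assume that $C_u$ is not congruent to $C_z$. Then both $u$ and $u^+$ are among the $w_j$, and $u^+=u$ by~\eqref{e:height}. By~\eqref{e:profile}, the multiset of profiles of $\Psi-z$ consists of the $D$ shifts of $a_u$, and the multiset of profiles of $\Psi-u$ is also invariant under $\sigma$. Comparing the two, we get $\{\sigma a_z,a_u\}=\{a_z,\sigma a_u\}$ as multisets. So either $a_z=a_u$, or $\sigma$ fixes both $a_z$ and $a_u$.

Suppose that $\sigma^sa_u=a_u$ for some $0<s<D$. Then $\sigma^s$ fixes every profile. The permutation of $I$ that acts by $x\mapsto x+s$ on $\Phi$ and fixes $\Psi$ pointwise is then an automorphism of $c(S)$. It does not preserve the heights, contrary to Fact~\ref{f:gram}. Hence the profiles of $w_0,\dots,w_{D-1}$ are pairwise distinct, and $a_z=a_u$.

In case (B2), we have $a_z=\sigma^Da_{w_0}=a_{w_0}$. So $u=w_0=z^+$, and $C_u$ is congruent to $C_z$, a contradiction.

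In case (B1), we renumber cyclically so that $u=w_0$. The nodes of $\Psi-u$ have distinct profiles, so by~\eqref{e:profile} the map $\pi_u$ acts on them as the cycle $(z\ w_1\ \dots\ w_{D-1})$. As in~\eqref{e:twin}, for $x\ne0$ and $y\ne0,-x$ we obtain
\[
\theta_{z,w_x}=\theta_{w_y,w_{x+y}}=\theta_{u,w_x}.
\]
Together with $a_z=a_u$, this says that $z$ and $u$ are twins, again a contradiction.

\subsubsection{Case (C): $X_0=\{u,u',w\}$.}

Now $|X_x|=2$ for all $x\ne0$. For $i\in X_0$ and $x\ne0$, let $a_i^x$ be the ordered pair of labels of the edges from $i$ to $X_x$, in a fixed order of $X_x$. For two disjoint pairs of nodes $Y,Z$, the \emph{block} $Y\times Z$ is the $2\times2$ matrix of labels between them, with rows indexed by $Y$.

Both $X_0-u$ and $X_0-u'$ are sent onto $X_1$ by corner maps, so
\begin{equation}\label{e:inside}
\theta_{u'w}=\theta_{uw}.
\end{equation}
Given $x\ne0$, choose $y\ne0,-x$. The composition of $y$ successive corner maps, starting with $\pi_u$, takes the block $(X_0-u)\times X_x$ to the block $X_y\times X_{x+y}$. The same is true for $u'$. So the matrix with rows $a_{u'}^x,a_w^x$ and the matrix with rows $a_u^x,a_w^x$ agree up to permutations of rows and columns. Checking the four possible permutations, we see that either $a_u^x=a_{u'}^x$, or
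\begin{equation}\label{e:active}
a_{u'}^x=(\alpha,\beta),\qquad a_u^x=(\beta,\alpha),\qquad a_w^x=(\gamma,\gamma),\qquad\alpha\ne\beta.
\end{equation}
In the latter case we call $x$ \emph{active}, and we order $X_x$ so that $\alpha\ne\gamma$.

Since $u$ and $u'$ are not twins, some $x$ is active; fix any such $x$. The dichotomy just proved used only that $u$ and $u'$ are periodic. It fails for the pair $u,w$, because $a_u^x\ne a_w^x$ and $a_{u'}^x$ is not constant. So $w$ is not periodic, and consequently $u^+=u$ and $(u')^+=u'$.

Put $Y_0=\{u',w\}$, $Y'_0=\{u,w\}$, and $Y_y=Y'_y=X_y$ for $y\ne0$. The automorphism $\pi_u$ of $c(S)-u$ maps each $Y_y$ onto $Y_{y+1}$. Hence every block $Y_y\times Y_{y+x}$ equals
\[
\begin{pmatrix}\alpha&\beta\\ \gamma&\gamma\end{pmatrix}
\]
up to the order of rows and columns. Let $p_y\in Y_y$ be its nonconstant row, and let $q_{y+x}\in Y_{y+x}$ be the column in which this row has the entry $\alpha$. Then $\pi_u(p_y)=p_{y+1}$ and $\pi_u(q_y)=q_{y+1}$. So the statement
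\[
(E)\qquad p_y=q_y
\]
holds either for all $y$ or for none. Define $p'_y$, $q'_y$ and $(E')$ in the same way, with the same $\alpha$, in $c(S)-u'$. By~\eqref{e:active} we have $p_0=u'$, $p'_0=u$ and $q'_x\ne q_x$. Blocks that avoid $X_0$ are common to both diagrams, and so
\begin{equation}\label{e:pq}
p'_y=p_y\quad\text{for } y\ne0,-x,\qquad q'_y=q_y\quad\text{for } y\ne0,x.
\end{equation}

We show that $(E)$ and $(E')$ are equivalent.
\begin{itemize}
\item If $-x$ is not active, then $-x\ne x$, and the blocks $Y_{-x}\times Y_0$ and $Y'_{-x}\times Y'_0$ coincide. Thus $p'_{-x}=p_{-x}$, and also $q'_{-x}=q_{-x}$ by~\eqref{e:pq}.
\item If $-x$ is active, then the column $w$ of the block $Y_{-x}\times Y_0$ is constant. The column $q_0$ is not constant, as $\alpha\ne\gamma$. Hence $\beta=\gamma$ and $q_0=u'=p_0$. Similarly $q'_0=u=p'_0$. So both $(E)$ and $(E')$ hold.
\end{itemize}
If $x\ne-x$, then $p'_x=p_x$ by~\eqref{e:pq}, whereas $q'_x\ne q_x$. Since $|X_x|=2$, exactly one of $(E)$ and $(E')$ holds, a contradiction.

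Thus every active element equals its negative. So $D$ is even, $x=D/2$ is the only active element, and the second item above applies. All entries of the block $Y_0\times Y_x$ are $\gamma$, except for $\alpha$ in position $(p_0,p_x)$. The same holds for $Y'_0\times Y'_x$ and $(p'_0,p'_x)$.

Let $\varphi\colon I-u\to I-u'$ be the bijection that maps each $Y_y$ onto $Y'_y$ and sends $p_y$ to $p'_y$. Then $\varphi\pi_u=\pi_{u'}\varphi$. We check that $\varphi$ preserves the label of every edge with an end in $Y_0$. For the edge inside $Y_0$ this is~\eqref{e:inside}. For the edges to $Y_x$ it follows from the description of the two blocks. For the edges to $Y_y$ with $y\ne0,x$ it holds because $y$ is not active and $\varphi$ is the identity on $Y_y$ by~\eqref{e:pq}. Every edge of $c(S)-u$ is the image of one of these edges under a power of $\pi_u$. Therefore $\varphi$ is an isomorphism from $c(S)-u$ to $c(S)-u'$, and $C_u$ is congruent to $C_{u'}$.

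This contradiction excludes the last case. So~\eqref{e:bad} is impossible, and Theorem~\ref{t:main} is proved.\qed

\section{A few remarks about composite dimensions}\label{s:remarks}

Corollary~\ref{c:rational} and Proposition~\ref{p:one} hold in every dimension. They show that $k^{2/d}$ is an integer whenever the dihedral angles are rational multiples of $\pi$, or the periodic cones are all congruent. For odd $d$ this is the conjectured conclusion $k=m^d$. A counterexample in odd dimension would thus need an irrational dihedral angle, two noncongruent periodic cones, and $d\ge3D\ge9$. We have not excluded this.

\begin{problem}
Is $k^{2/d}$ an integer for every $d$-dimensional $k$-reptile simplex?
\end{problem}

By Corollary~\ref{c:main}, the answer is yes for $d\le8$, and whenever $d$ is a prime or twice a prime.

The case $D=2$ needs different arguments. In the $4$-reptile of Section~\ref{s:F4}, the vertices $(1,0,0,0)$ and $(\frac13,\frac13,\frac13,0)$ of $A$ are both periodic and their cones are not congruent, so the hypothesis $D\ge3$ in Section~\ref{s:two} cannot be dropped. Among the tilings that come from reflection subgroups, Felikson and Tumarkin~\cite[Section~4.1]{FT} showed that $\widetilde F_4$ gives the only exception to $k=m^d$ for $d\ge3$. This suggests a corrected form of the conjecture.

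\begin{problem}
Let $d\ge3$. Is it true that a $d$-dimensional $k$-reptile simplex exists only if $k=m^d$, or $d=4$ and $k=4m^4$?
\end{problem}

The first undecided case is $d=4$, $k=9$.

\end{document}
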